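\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\slab}{{\rm sl}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Normal modes and their cutoff]{Adiabatic normal modes and their cutoff in a slowly varying open waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the Helmholtz equation in a layered sea over a penetrable bottom, in any horizontal dimension. The depths of the layers and the sound speed vary slowly and are otherwise arbitrary. The eigenvalues of the vertical operator may reach its continuous spectrum and disappear; this is the cutoff of a mode. Under a non-trapping condition, which is automatic in the plane problem, we prove a resolvent estimate uniform in the adiabatic parameter. We then find the $L^2$ asymptotics of a normal mode that passes transversally through its cutoff, with no restriction on caustics. To leading order, the mode is neither reflected nor recaptured: all its energy goes into a beam in the bottom, given by a universal elementary formula. In the plane problem, this justifies the Airy function theory proposed by Pierce in 1982.
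\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the behavior, for small $\e>0$, of solutions to the Helmholtz equation
\begin{equation}\label{helm}
\rho\operatorname{div}(\rho^{-1}\nabla u)+\frac{\omega^2}{c^2(\e x,z)}\,u=0,
\quad x\in\R^d,\ z>0,\qquad u|_{z=0}=0 .
\end{equation}
It governs sound in a sea that varies slowly in the horizontal directions and lies over a penetrable bottom. The vertical operator depends on $\e x$ as a parameter and has finitely many eigenvalues below its continuous spectrum.

In acoustics, one treats \eqref{helm} by means of {\it adiabatic normal modes}, eigenfunctions of the vertical operator transported along horizontal rays \cite{WB}. This description fails at the {\it cutoff}, where the water becomes so shallow that the eigenvalue is absorbed by the continuous spectrum. Computations show that a beam then enters the bottom \cite{JK}. Pierce \cite{Pi} gave a formal description of this effect in terms of Airy functions; see also \cite{KF}. The same model equation appears in Demkov's theory of electron detachment \cite{De}.

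The rigorous results on the cutoff that we know concern special models. Fedotov \cite{F1} analyzed a non-stationary Schr\"odinger equation with a linearly shrinking square well. He pointed out that the analogous acoustic problem had only a formal treatment, and he expected the effects he found to persist for general coefficients. That work is continued in \cite{SF1,SF2}, and a solution to the Helmholtz equation for a straight homogeneous wedge is constructed explicitly in \cite{F2}. An eigenvalue entering the continuum in a two-channel evolution problem is studied in \cite{CJKN}. Equation \eqref{helm} is not an evolution equation in $x$: waves can travel backwards, and a solution is selected by a radiation condition. The existence theory for open waveguides, e.g.\ \cite{BGH}, concerns a fixed geometry. The semiclassical theory of operator-valued potentials assumes a spectral gap \cite{ST} or deals with crossings of discrete eigenvalues \cite{Ha,DFJ}.

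We solve the cutoff problem, to leading order, for \eqref{helm} itself with general coefficients.

\section{Main results}
We first describe the medium, its modes and its rays, and then state the theorems.

\subsection{The model}
Put $s=\e x$. The interfaces $0=Z_0<Z_1(s)<\dots<Z_m(s)$ are smooth. In each layer between them, $\rho$ is a positive constant, and $c(s,z)$ is positive and smooth up to the boundary. In the bottom $z>Z_m(s)$, one has $\rho=1$ and $c=c_b$, a constant. The medium does not depend on $s$ for $|s|\ge L$; for $d=1$, the two ends may differ. We write \eqref{helm} as $(P-E)u=0$, where
$$E=\omega^2/c_b^2>0,\qquad P=-\rho\operatorname{div}\rho^{-1}\nabla+E-\omega^2/c^2 .$$

Let us straighten the interfaces. Choose $R$ and a smooth family of diffeomorphisms $Y(s,\cdot)$ of $\R_+$, independent of $s$ for $|s|\ge L$, such that $Y(s,Z_j(0))=Z_j(s)$ and $Y(s,z)=z$ for $z\ge R-1$. The map $u\mapsto Y_z^{1/2}u(s,Y(s,z))$ is unitary on each vertical line and changes nothing for $z\ge R-1$. It replaces $\nabla_s$ with $\nabla_s+K(s)$, where $K$ is a real first order operator in $z$. From now on we use these coordinates. Let
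$$\hh=L^2(\R_+,\rho^{-1}dz),\qquad \hh^1=H^1_0(\R_+),\qquad \hh^{-1}=(\hh^1)^*,\qquad \cH=L^2(\R^d;\hh).$$
The form domain $\cG$ of $P$ has the norm $\|u\|_\cG^2=\|u\|^2_{L^2(\hh^1)}+\|\e Du\|^2$, where $D=-i\nabla_s$, and
\begin{equation}\label{P}
P=\e^2D^2+H(s)+\e M(s)\cdot\e D+\e^2M_0(s).
\end{equation}
Here $H(s)$ is the vertical operator, $M=i(K^*-K)$ and $M_0=K^*\cdot K-\operatorname{div}K$. These are smooth functions of $s$ with values in the bounded operators from $\hh^1$ to $\hh^{-1}$. For $z>R-1$, one has $H=-\partial_z^2$ and $M=M_0=0$. For real $\varphi$, one has $\langle M\varphi,\varphi\rangle=0$.

\subsection{Properties of the operator $H(s)$}
For $\kappa\in\R$, let $\mathsf f(s,z,\kappa)$ be the solution to $(H(s)+\kappa^2)\mathsf f=0$ equal to $e^{-\kappa z}$ for $z\ge R$. It is smooth in $(s,\kappa)$. The eigenvalues $\lambda_1(s)<\lambda_2(s)<\dots$ of $H(s)$ are simple and negative, and $\lambda_n=-\kappa_n^2$, where $\kappa_n$ are the positive zeros of $\mathsf f(s,0,\cdot)$. Let $\varphi_n(s,\cdot)$ be the normalized eigenfunction that is positive for large $z$, and let $\Omega_n$ be the open set where it exists. The set $\partial\Omega_n$ is the cutoff of the $n$th mode.

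At $\kappa=0$, the functions $\mathsf f$ and $\partial_\kappa\mathsf f$ are independent solutions of the same equation, so they cannot both vanish at $z=0$. By the implicit function theorem, $\kappa_n$ extends smoothly to a neighborhood of any point of $\partial\Omega_n$, and there $\Omega_n=\{\kappa_n>0\}$. In particular, $\lambda_n$ extended by zero outside $\Omega_n$ has a Lipschitz gradient.

\subsection{The radiation condition}
Let $\cK\subset\R^{2d}$ be the union of the disjoint sheets $\{s\in\Omega_n,\ |\xi|^2+\lambda_n(s)=E\}$, $n\ge1$, and $\{|\xi|^2=E\}$. It is closed. The vector field $X$ equal to $2\xi\cdot\partial_s-\nabla\lambda_n\cdot\partial_\xi$ on the $n$th sheet and to $2\xi\cdot\partial_s$ on the last one is continuous on $\cK$. Its integral curves in $\cK$ may branch at the cutoffs. We call the medium {\it non-trapping} if the time they spend in $\{|s|\le L\}$ is uniformly bounded.

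For $d=1$, every medium is non-trapping, as $|\xi|\ge\sqrt E$ on $\cK$. For any $d$, it suffices that $X(s\cdot\xi)>0$ on $\cK$. This holds, e.g., for a seamount with $s\cdot\nabla\lambda_n\le0$ for all $n$. Put $J=(1+|s|^2+\e^2z^2)^{-1/2}$.

\begin{Th}\label{th:lap}
Let the medium be non-trapping, and let $\e$ be sufficiently small. Then the operators $\mathcal R(\mu)=\e J(P-E-i\e\mu)^{-1}J$ in $\cH$ have a norm limit $\mathcal R(0)$ as $\mu\downarrow0$, and, with $C$ independent of $\e$,
$$\|\mathcal R(\mu)\|\le C,\qquad \|\mathcal R(\mu)-\mathcal R(\mu')\|\le C|\mu-\mu'|^{1/3},\qquad 0\le\mu,\mu'\le1 .$$
\end{Th}

No transversality is assumed in this theorem.

\subsection{The solutions under study}\label{ss:sol}
We use the quantization
$$\Op(r)w(s)=(2\pi\e)^{-d}\iint e^{i(s-s')\cdot\xi/\e}r(s,\xi)w(s')\,ds'd\xi,$$
also for symbols $r$ with values in $\hh$. Fix $n$, write $\kappa=\kappa_n$, and let $\lambda$ be $\lambda_n$ extended by zero.

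Consider the trajectory of the Hamiltonian $|\xi|^2+\lambda(s)$ starting at $(s_0,\xi_0)$, $s_0\in\Omega_n$. Assume that it first meets $\partial\Omega_n$ at time $t_*$, at the point $(s_*,\xi_*)$, and does so {\it transversally}: $\xi_*\cdot\nabla\kappa(s_*)<0$. Take a small neighborhood $\Sigma$ of $s_*$ in $\partial\Omega_n$, a small ball $\Xi$ centered at $\xi_*$, and a small $\tau_0>0$. On the tube
$$\cO=\{(s'+2\tau\xi,\xi):\ s'\in\Sigma,\ \xi\in\Xi,\ \tau>-\tau_0\},$$
the time $\tau$ elapsed since the cutoff and the crossing rate
$$\alpha=-2\xi\cdot\nabla\kappa(s')>0$$
are smooth functions of $(s,\xi)$. Let $\cO_0=\cO\cap\{|\tau|<\tau_0\}$.

We study the field of the source
\begin{equation}\label{f}
f=\varphi_n\Op(a)g,\qquad g\in L^2(\R^d),\quad \|g\|\le1,
\end{equation}
where $a\in C_0^\infty$ is supported in a sufficiently small neighborhood of $(s_0,\xi_0)$. By linearity, this smallness is no restriction as long as all the rays cross the cutoff transversally. All the estimates below are uniform in $g$.

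By a {\it ray} we mean a trajectory that starts in $\supp a$ and is continued as a straight line after its first cutoff, even if it enters $\Omega_n$ again. Let $\Gamma_t$ be the set of the positions of the rays in $\R^{2d}$ at time $t$. Put $t_1=t_*+\tau_0/2$; then $\Gamma_{t_1}\subset\cO_0\cap\{\tau>0\}$. The scalar {\it horizontal wave} $w$ is defined by
\begin{equation}\label{w}
i\e\partial_tw=pw,\quad w(0)=\Op(a)g,\qquad
p=\begin{cases}\e^2D^2+\lambda,&t\le t_1,\\ \e^2D^2,&t>t_1.\end{cases}
\end{equation}

Fix $T>t_1$, and let $\chi\in C_0^\infty$ equal one near $\Gamma=\bigcup_{t\le T}\Gamma_t$ and be supported sufficiently close to $\Gamma$. A point of $\supp\chi$ is {\it after the cutoff} if it lies in $\cO$ and $\tau>0$, and is {\it before the cutoff} otherwise. This is consistent with the order along the rays. Indeed, for $t<t_*$, one has $|\xi|^2=|\xi_*|^2+\kappa^2$ on the central ray, so that it meets $\cO$ only just before $t_*$.

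\subsection{Passage through the cutoff}
Let
\begin{equation}\label{W}
W(\theta,y)=e^{-\frac{i\pi}4}\sqrt{\frac2\pi}\int_{\mathcal C}k\,e^{iky-ik^2\theta-\frac23k^3}\,dk,
\end{equation}
where $\mathcal C$ goes from $e^{2\pi i/3}\infty$ to $0$ and then to $+\infty$. This is the Airy solution of \cite{De,Pi}; see \eqref{WAi}. On $\cO$, we put
$$\eta=(\e\alpha)^{1/3},\qquad \theta=\alpha\tau/\eta,\qquad \theta_-=\min(\theta,0),\qquad
\cW=e^{-i\theta_-^3/3}\,\eta^{1/2}\,W(\theta,\eta z).$$
Fix a smooth $\nu:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\Lambda\ge2$, let $\omega_1=\nu(-\theta/\Lambda)$ in $\cO$ and $\omega_1=1$ outside $\cO$. On $\supp\chi$, define
$$\Psi^\Lambda=\omega_1\varphi_n+(1-\omega_1)\cW .$$

\begin{Th}\label{th:time}
For every $T>t_1$,
$$\lim_{\Lambda\to\infty}\ \limsup_{\e\to0}\ \sup_{g}\ \sup_{0\le t\le T}\big\|e^{-itP/\e}f-\Op(\chi\Psi^\Lambda)w(t)\big\|=0 .$$
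\end{Th}

Here the medium need not be non-trapping. If one reads $s$ as the position of a heavy particle and $z$ as that of a light one, this is a Born--Oppenheimer approximation valid through the ionization threshold.

\subsection{The beam}
Let us return to the Helmholtz equation. For $\tau>0$, put
\begin{equation}\label{b}
b(\tau,\alpha,z)=\frac{-i\e z}{\sqrt{2\alpha\tau^3}}\,
\exp\left(\frac{i\e z^2}{4\tau}-\frac{\e^2z^3}{12\alpha\tau^3}\right).
\end{equation}
One has $\int_0^\infty|b|^2dz=1$. Let $\Psi=\varphi_n$ before the cutoff and $\Psi=b$ after it.

\begin{Th}\label{th:stat}
Let the medium be non-trapping. Fix $L'>0$, and let $T$ be so large that all the rays lie in $\{|s|>L'+1\}$ for $t\ge T$. Put
$$u=\e(P-E-i0)^{-1}f,\qquad w_E=i\int_0^Te^{iEt/\e}w(t)\,dt .$$
Then, as $\e\to0$,
$$\big\|u-\Op(\chi\Psi)w_E\big\|_{L^2(|s|\le L',\ z\le L'/\e)}\to0 .$$
\end{Th}

So, the field is a scalar horizontal wave, which may have arbitrary caustics, times a vertical profile of norm one. After the cutoff, the profile lies at depths of order $\e^{-2/3}$. It depends on the medium only through $\alpha$ and $\tau$, and is not affected by the sea above it.

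\subsection{The plane problem}
Let $d=1$, and let the $n$th mode exist for $s\le-L$. Let $s_*$ be the leftmost point of $\partial\Omega_n$, and assume that $\kappa'(s_*)\ne0$. To the right of $s_*$, the mode may reappear any number of times. Put
$$\xi(s)=\begin{cases}\sqrt{E+\kappa^2(s)},&s\le s_*,\\ \sqrt E,&s\ge s_*,\end{cases}\qquad
S(s)=\int_{-L}^s\xi\,ds,$$
and $\alpha=2\sqrt E\,|\kappa'(s_*)|$, $\tau=(s-s_*)/(2\sqrt E)$. For $s\le-L$, the incident mode $u^{\rm in}=\xi^{-1/2}e^{iS/\e}\varphi_n$ is an exact solution. The corresponding scattering solution to \eqref{helm} is
\begin{equation}\label{scat}
u=(1-\sigma)u^{\rm in}+(P-E-i0)^{-1}[P,\sigma]u^{\rm in},
\end{equation}
where $\sigma(s)$ is smooth, vanishes for large negative $s$ and equals one for $s\ge-L$. It does not depend on the choice of $\sigma$.

\begin{Th}\label{th:plane}
As $\e\to0$, the following holds.
\begin{enumerate}
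\item For every $L'$, in the norm of $L^2(|s|\le L',\ z\le L'/\e)$,
$$u=\frac{e^{iS(s)/\e}}{\sqrt{\xi(s)}}\times
\begin{cases}\varphi_n(s,z),&s<s_*,\\ b(\tau,\alpha,z),&s>s_*\end{cases}\quad+\ o(1).$$
\item The amplitudes of all the reflected and transmitted modes tend to zero.
\item As a function of $\theta=\alpha\tau/\eta$ and $y=\eta z$, where $\eta=(\e\alpha)^{1/3}$,
$$E^{1/4}\eta^{-1/2}e^{-i\left(S(s_*)+\sqrt E(s-s_*)\right)/\e}\,u\ \longrightarrow\ W(\theta,y)$$
in the sense of distributions on $\R\times\R_+$.
\end{enumerate}
\end{Th}

\subsection{Final remarks}
By \eqref{b}, in the plane problem, the share of the energy radiated at grazing angles greater than $\vartheta\asymp\e^{1/3}$ is asymptotically
$$\exp\left(-\frac{2E\vartheta^3}{3\e|\kappa'(s_*)|}\right).$$
The beam is brightest at $\vartheta=(\e|\kappa'(s_*)|/E)^{1/3}$. For one homogeneous layer with parameters $\rho_w$, $c_w$ and depth $Z(s)$, one finds $|\kappa'(s_*)|/E=|Z'(s_*)|(c_b^2/c_w^2-1)/\rho_w$. The value $W(\theta,0)$ equals $2^{5/6}F(-4^{-1/3}e^{i\pi/6}\theta)$, where $F$ is the transition function of \cite{F1}.

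Our error terms are $o(1)$, with no rate. The small fields that remain in the water after the cutoff, whose analogues are computed in \cite{F1}, are below this accuracy. We do not describe the field along rays tangent to the cutoff.

Theorem~\ref{th:lap} is proved by Mourre's method \cite{Mo} with an escape function, as in \cite{GM}. No gap is needed, because in the vertical problem the states with energies close to any given $\mu\ge0$, including $\mu=0$, are almost absent from the water. For Theorem~\ref{th:time}, we match three approximations, as one does at eigenvalue crossings \cite{Ha}. The main point is that the resulting profile is a symbol that varies on the scale $\e^{1/3}\gg\e^{1/2}$. So, it can be quantized and applied to an arbitrary horizontal wave.

\section{The resolvent estimate}
In this section we prove Theorem~\ref{th:lap}. Throughout the paper, $c$ and $C$ denote positive constants independent of $\e$, and $\|\cdot\|_*$ is the norm of $\cG^*$.

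\subsection{An escape function}
The next lemma uses a duality argument in the spirit of \cite{Su}.

\begin{Le}\label{le:escape}
There is a real $\Phi_0\in C_0^\infty(\R^{2d})$ such that $\Phi=s\cdot\xi+\Phi_0$ satisfies $X\Phi>0$ on $\cK$.
\end{Le}
\begin{proof}
The function $q=\min(X(s\cdot\xi),2E)$ equals $2E$ for $|s|\ge L$. So, it is continuous on the one-point compactification of $\cK$. Suppose that no function $q+X\Phi_0$ is positive there. By the Hahn--Banach theorem, there is a probability measure $\mathsf m$ on the compactification with $\int q\,d\mathsf m\le0$ and $\int X\Phi_0\,d\mathsf m=0$ for all $\Phi_0$.

Thus, $\mathsf m|_\cK$ is a stationary solution of the continuity equation for the bounded field $X$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, for every $T$, there is a measure on the integral curves of $X$ on $[0,T]$ whose marginals at all times equal $\mathsf m|_\cK$. As $\cK$ is closed, almost all these curves lie in $\cK$. By non-trapping, $T\,\mathsf m(|s|\le L)\le C$ for all $T$. Hence $\mathsf m(|s|\le L)=0$ and $\int q\,d\mathsf m=2E$, a contradiction.
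\end{proof}

\subsection{The commutator}
Let $m(z)$ be a smooth real function equal to $0$ for $z\le R+1$ and to $z$ for large $z$. By Lemma~\ref{le:escape}, we can choose $N$ so large that
\begin{equation}\label{N}
2\xi\cdot\partial_s\Phi+2N(E-|\xi|^2)>0\quad\text{for}\quad|\xi|^2\le E .
\end{equation}
With $D_z=-i\partial_z$ and the Weyl quantization $\Op^w$, put
$$A=\Op^w(\Phi)+\tfrac12N\e(mD_z+D_zm),\qquad \cB=\tfrac i\e[P,A].$$
The operator $A$ is the sum of $\Op^w(\Phi_0)$, which is bounded in $\cG$, and the generator of a flow that preserves $\cG$. So, $e^{itA}$ preserves $\cG$. The vertical part of $A$ commutes with $\nabla H$, $M$ and $M_0$, and these three vanish for $|s|\ge L$. Therefore, as operators from $\cG$ to $\cG^*$,
\begin{gather*}
\cB=\Op(\mathfrak b)+O(\e),\qquad [\cB,A]=O(\e),\\
\mathfrak b=2\xi\cdot\partial_s\Phi-\partial_\xi\Phi\cdot\nabla H+NQ,\qquad Q=2D_zm'D_z-m'''/2 .
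\end{gather*}

\begin{Le}\label{le:mourre}
For small $\e$ and all $u\in\cG$, one has $c\|u\|_\cG^2\le\langle\cB u,u\rangle+C\|(P-E)u\|_*^2$.
\end{Le}
\begin{proof}
{\bf 1.} Let $\|u\|_1^2=\|u\|^2_{\hh^1}+|\xi|^2\|u\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. We claim that, uniformly in $(s,\xi)$,
\begin{equation}\label{fibre}
c\|u\|_1^2\le\langle\mathfrak b(s,\xi)u,u\rangle+C\|(|\xi|^2+H(s)-E)u\|_{-1}^2,\qquad u\in\hh^1.
\end{equation}
Otherwise, there are $(s_j,\xi_j)$ and $u_j$ with $\|u_j\|_1=1$ for which the last norm tends to zero and $\limsup\langle\mathfrak bu_j,u_j\rangle\le0$. By ellipticity, $\xi_j$ is bounded and $\|u_j\|\ge c$. Since nothing depends on $s$ for large $|s|$, we may assume that $(s_j,\xi_j)\to(s,\xi)$. Then $(H(s)-\mu)u_j\to0$ in $\hh^{-1}$, where $\mu=E-|\xi|^2$.

If $\mu<0$, then $\mu=\lambda_k(s)$ for some $k$, and a subsequence of $u_j$ converges in $\hh^1$ to a nonzero multiple of $\varphi_k$. As $Q$ is a commutator with $H$, we have $\langle Q\varphi_k,\varphi_k\rangle=0$. Also, $\langle\nabla H\varphi_k,\varphi_k\rangle=\nabla\lambda_k$. So, $\langle\mathfrak b\varphi_k,\varphi_k\rangle=X\Phi>0$, a contradiction.

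If $\mu\ge0$, then $\mu$ is not an eigenvalue, and $u_j\to0$ weakly. Hence $u_j\to0$ in $L^2$ on bounded intervals and, by the equation, in $H^1$ on bounded intervals. It follows that $\langle\nabla Hu_j,u_j\rangle\to0$ and
$$\langle Qu_j,u_j\rangle=2\|u_j'\|^2+o(1)=2\mu\|u_j\|^2+o(1).$$
This contradicts \eqref{N}.

{\bf 2.} Take a finite smooth partition $\sum\chi_j^2(s)=1$. Each $\chi_j$ is supported either in a ball of radius $r$ around a point $s_j$, or in an exterior region, containing a point $s_j$, where $P$ and $\mathfrak b$ do not depend on $s$. By the Fourier transform in $s$, \eqref{fibre} implies the inequality of the lemma for $\chi_ju$, with $\cB$ and $P$ replaced by $\mathfrak b(s_j,\e D)$ and $\e^2D^2+H(s_j)$. Returning to $\cB$ and $P$ costs $C(r+\e)\|\chi_ju\|_\cG^2$, which is absorbed for a small fixed $r$. The commutators of $\chi_j$ with $P$ and $\cB$ are $O(\e)$ from $\cG$ to $\cG^*$. Summing over $j$ gives the result.
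\end{proof}

\subsection{Proof of Theorem~\ref{th:lap}}
For $0<\mu,\gamma\le1$, let $\mathcal T=P-E-i\e\mu-i\e\gamma\cB$. We have $\e\gamma\langle\cB u,u\rangle\le|\langle\mathcal Tu,u\rangle|$ and $\|(P-E)u\|_*\le\|\mathcal Tu\|_*+C\e\|u\|_\cG$. So, by Lemma~\ref{le:mourre},
$$\|u\|_\cG^2\le C(\e\gamma)^{-1}|\langle\mathcal Tu,u\rangle|+C\|\mathcal Tu\|_*^2 ,$$
and the same holds for $\mathcal T^*$. Hence $G=\mathcal T^{-1}:\cG^*\to\cG$ exists and has norm at most $C/(\e\gamma)$. For $\mathcal F=\e JGJ$, the same inequalities give
\begin{equation}\label{GJ}
\|\e GJ\|^2_{\cH\to\cG}+\|\e JG\|^2_{\cG^*\to\cH}\le C(\|\mathcal F\|/\gamma+1).
\end{equation}
As $e^{itA}$ preserves $\cG$, one has $[G,A]=-G[\mathcal T,A]G$ in the sense of forms. Thus,
$$\partial_\gamma G=i\e G\cB G=[G,A]-i\e\gamma G[\cB,A]G .$$
The operators $JA:\cG\to\cH$ and $AJ:\cH\to\cG^*$ are bounded uniformly in $\e$. Together with \eqref{GJ}, this gives $\|\partial_\gamma\mathcal F\|\le C\gamma^{-1/2}(1+\|\mathcal F\|)$. Since $\|\mathcal F\|\le C$ at $\gamma=1$, Gronwall's lemma yields $\|\mathcal F\|\le C$ for all $\gamma$. Letting $\gamma\to0$, we get $\|\mathcal F-\mathcal R(\mu)\|\le C\gamma^{1/2}$. Finally, $\partial_\mu\mathcal F=i\e^2JG^2J$ has norm at most $C/\gamma$ by \eqref{GJ}. So,
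$$\|\mathcal R(\mu)-\mathcal R(\mu')\|\le C(\gamma^{1/2}+|\mu-\mu'|/\gamma),$$
and we take $\gamma=|\mu-\mu'|^{2/3}$. \qed

\section{Properties of the function $W$}
The substitution $k\mapsto k-i\theta/2$ removes the quadratic term from the exponent in \eqref{W} and gives
\begin{equation}\label{WAi}
W=2^{\frac76}\sqrt\pi\,e^{-\frac{11\pi i}{12}+\frac{i\theta^3}6}\,\partial_y\big(e^{\theta y/2}\Ai(X_0)\big),
\qquad X_0=2^{-\frac43}e^{\frac{i\pi}3}(\theta^2-2iy).
\end{equation}
Let $W_+$ be the part of the integral \eqref{W} taken along $\R_+$. For $\beta\in C_0^\infty(0,\infty)$, $0\le\beta\le1$, let $W_\beta$ be the same integral with the extra factor $\beta(k)$. For $\theta>0$, put
$$W_\infty=-iy(2\theta^3)^{-1/2}\exp\left(\frac{iy^2}{4\theta}-\frac{y^3}{12\theta^3}\right),
\quad\text{so that}\quad b=\eta^{1/2}W_\infty(\theta,\eta z).$$
In the next lemma, the norms are those of $L^2(\R_+,dy)$.

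\begin{Le}\label{le:W}
\begin{enumerate}
\item The function $W$ is smooth in $\theta$ with values in the Schwartz space on $[0,\infty)$. One has $iW_\theta=-W_{yy}$ and $W_y(\theta,0)=\theta W(\theta,0)$.
\item As $\theta\to-\infty$, \ $\|e^{-i\theta^3/3}W-\sqrt{2|\theta|}\,e^{-|\theta|y}\|\to0$.
\item As $\theta\to+\infty$, \ $\|W-W_+\|+\|W-W_\infty\|\to0$. By the choice of $\beta$, one can make $\sup_\theta\|W_+-W_\beta\|$ arbitrarily small.
\item For $\theta\ge1$, one has $\|\partial_\theta^j(y\partial_y)^l\partial_y^iW\|\le C_{ijl}\theta^l$. The same holds for $\nu W_\beta$ and, with $i=0$, for $W_\infty$. For $\theta$ in any bounded subset of $(0,\infty)$, the norms of $(\theta\partial_\theta)^j(y\partial_y)^lW_\infty$ are bounded.
\end{enumerate}
\end{Le}
\begin{proof}
The differential equation is clear from \eqref{W}. The boundary condition holds because $k(ik-\theta)e^{-ik^2\theta-2k^3/3}$ is the $k$-derivative of $\frac1{2i}e^{-ik^2\theta-2k^3/3}$.

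For $y\ge0$, one has $-\pi/6\le\arg X_0\le\pi/3$. In this sector, $\operatorname{Re}X_0^{3/2}\ge0$, and $\Ai(X_0)\sim(2\sqrt\pi)^{-1}X_0^{-1/4}e^{-\frac23X_0^{3/2}}$ as $X_0\to\infty$; this asymptotics can be differentiated \cite{Ol}. For bounded $\theta$, it gives decay like $e^{-cy^{3/2}}$, which proves (1). Let $\theta\to-\infty$ and $y=y'/|\theta|$. Then $-\frac23X_0^{3/2}=i\theta^3/6-y'/2+o(1)$ for fixed $y'$. So, $|\theta|^{-1/2}e^{-i\theta^3/3}W$ tends to $\sqrt2e^{-y'}$ and is bounded by $C(1+y')e^{-y'/2}$. This proves (2).

On the ray $\arg k=2\pi/3$, one has $\|e^{iky}\|=C|k|^{-1/2}$ and $|e^{-ik^2\theta}|=e^{-c|k|^2\theta}$. By Minkowski's inequality, this ray contributes $O(\theta^{-3/4})$ to $\|W\|$. The function $W_+$ is a solution to the free Schr\"odinger equation on the whole line with data in $L^2$, and $W_\infty$ is its standard large time asymptotics. This and Plancherel's theorem give (3).

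On $e^{iky}$, the operator $y\partial_y$ acts as $k\partial_k$. After integration by parts, the derivatives in (4) insert into \eqref{W} a polynomial in $k$ and $\theta$ of degree at most $l$ in $\theta$. We estimate the two parts of the contour as above. The function $W_\beta$ is treated in the same way, and the bounds for $W_\infty$ follow from its formula.
\end{proof}

\section{Estimates near the cutoff}
Here we collect the estimates used to control the errors. We put $h=\e^{1/3}$; this is the width of the transition layer in $s$.

\subsection{Two types of symbols}
Our symbols take values in $\hh^1$, $\hh$ or $\hh^{-1}$ and are supported in a fixed compact set. Put $[r]=\max_{|\gamma|\le d+3}\sup\|\partial_\xi^\gamma r\|$. We say that $r$ is of {\it type I} if $[r]=O(1)$. The kernel of $\Op(r)$ is bounded by
\begin{equation}\label{kernel}
C[r]\,\e^{-d}(1+|s-s'|/\e)^{-d-3}.
\end{equation}
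By Schur's test, for a Lipschitz function $\zeta(s)$ and for $\pi\in C_0^\infty$,
\begin{equation}\label{schur}
\begin{gathered}
\|\Op(r)\|\le C[r],\qquad \|[\Op(r),\zeta]\|\le C\e[r]\sup|\nabla\zeta|,\\
\|[\pi(\e D),\Op(r)]\|\le C\e[\nabla_sr].
\end{gathered}
\end{equation}
We say that $r$ is of {\it type II} if $\|\partial_{s,\xi}^\gamma r\|=O(h^{-|\gamma|})$ for all $\gamma$. The Calder\'on--Vaillancourt theorem, valid also for symbols with values in a Hilbert space, bounds $\|\Op(r)\|$ by a finite sum $C\sum\e^{|\gamma|/2}\sup\|\partial^\gamma r\|$; see \cite[Chapter 4]{Zw}. So, for type II,
\begin{equation}\label{cv}
\|\Op(r)\|\le C\sup\|r\|+O(\e^{1/6}).
\end{equation}
Moreover, in this case, $[\Op(r),\zeta]=O(\e/h)$ for $\zeta\in C_0^\infty$. Integration by parts in $\xi$ shows that the part of the kernel with $|s-s'|\ge ch$ defines an operator of norm $O(\e^\infty)$.

On $\cO_0$, the function $\tau$ is $-\kappa$ times a smooth positive function. So, $\xi$-derivatives of $\theta$ are $O(|\theta|)$, and
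\begin{equation}\label{geom}
\eta\theta=-\kappa+O(\kappa^2)\ \text{ on }\cO_0;\qquad
2\xi\cdot\partial_s\theta=\eta^2/\e,\quad\xi\cdot\partial_s\eta=0\ \text{ on }\cO .
\end{equation}
By Lemma~\ref{le:W}, $\chi\cW$ and $\chi b$ satisfy the bounds of type I where $\theta$ is bounded, and those of type II where $\theta\ge1$.

\begin{Le}\label{le:loc}
Let $r$ be a sum of symbols of types I and II that vanish in a fixed neighborhood of $\bigcup_{t\in I}\Gamma_t$, where $I$ is a compact interval. Then $\sup_{t\in I}\|\Op(r)w(t)\|\to0$.
\end{Le}
\begin{proof}
Choose finitely many products $\zeta_j(s)\pi_j(\xi)$ supported in that neighborhood, with sum one near $\bigcup_{t\in I}\Gamma_t$. For a bounded potential with Lipschitz gradient, Wigner measures are transported by the Hamiltonian flow, and the convergence is locally uniform in time \cite[Th\'eor\`eme IV.1]{LP}. Applying this to arbitrary sequences of $\e\to0$, $g$ and $t\in I$, we get $w(t)=\sum\zeta_j\pi_j(\e D)w(t)+o(1)$ uniformly. It remains to note that $[\Op(r),\zeta_j]=o(1)$ and $\zeta_j\Op(r)\pi_j(\e D)=0$.
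\end{proof}

\subsection{The time spent in a thin layer}
Let $\Pi=\pi_1(s)\pi_2(\e D)$, where $\pi_1,\pi_2\in C_0^\infty$ are real, are supported in balls of a small radius $r_0$ around $s_*$ and $\xi_*$, and $\pi_1(s)\pi_2(\xi)=1$ near $\cO_0$. (One fixes $r_0$ first, and then $\Sigma$, $\Xi$ and $\tau_0$.) Let $\zeta\in C_0^\infty(\R)$ be real and equal to one on $[-1,1]$, and let $\Theta'=-\zeta^2$. For $h\le\ell\le1$, put
$$\Pi_\ell=\zeta(\kappa/\ell)\Pi,\qquad G_\ell=\Pi^*\Theta(\kappa/\ell)\Pi .$$
These operators are uniformly bounded in $\cG$. For a function $v:[0,T]\to\cG$, let
$$\|v\|_\slab^2=\sup_{h\le\ell\le1}\frac1\ell\int_0^T\|\Pi_\ell v(t)\|_\cG^2\,dt .$$
For scalar functions, we use the $L^2$ norm in place of that of $\cG$. Fix $C_0$ such that $P+C_0$ is uniformly coercive on $\cG$.

\begin{Le}\label{le:smooth}
For $v\in\cG$,
\begin{gather}
\ell^{-1}\|\Pi_\ell v\|^2\le C\big\langle\tfrac i\e[P,G_\ell]v,v\big\rangle+C\|v\|_\cG^2,\label{sm1}\\
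\|\Pi_\ell v\|_\cG\le C\|\Pi_\ell(P+C_0)v\|_*+C\e\ell^{-1}\|v\|_\cG.\label{sm2}
\end{gather}
One has $\|w\|_\slab\le C$. If $v(t)=e^{-itP/\e}v_0$, where $v_0=1_{(-\infty,N]}(P)v_0$ and $\|v_0\|\le1$, then $\|v\|_\slab\le C_N$.
\end{Le}
\begin{proof}
From $\cG$ to $\cG^*$, one has $[P,\Pi]=O(\e)$ and $[\e M\cdot\e D,\Theta(\kappa/\ell)]=O(\e^2/\ell)$. Hence
$$\big\langle\tfrac i\e[P,G_\ell]v,v\big\rangle=-\frac2\ell\operatorname{Re}\langle\nabla\kappa\cdot\e D\,\Pi_\ell v,\Pi_\ell v\rangle+O(\|v\|_\cG^2).$$
Commuting $\pi_2(\e D)$ to the left, we get $\|(\e D-\xi_*)\Pi_\ell v\|\le r_0\|\Pi_\ell v\|+C\e\ell^{-1}\|v\|$. Since $\xi_*\cdot\nabla\kappa(s_*)<0$, $r_0$ is small and $\e^2\ell^{-3}\le1$, this gives \eqref{sm1}. Inequality \eqref{sm2} follows from coercivity and the bound $[P,\Pi_\ell]=O(\e/\ell)$.

For a solution to $i\e\partial_tv=Pv$, the commutator term in \eqref{sm1} is $\frac d{dt}\langle G_\ell v,v\rangle$. We integrate \eqref{sm1} in time for the solution $(P+C_0)v$, and then use \eqref{sm2}. This gives $\|v\|_\slab\le C_N$. The proof of \eqref{sm1} also applies to both forms of $p$, with $L^2$ norms throughout, and gives $\|w\|_\slab\le C$.
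\end{proof}

\begin{Le}\label{le:pair}
Let $r$ be an $\hh^{-1}$-valued symbol supported in $\cO_0\cap\{|\kappa|\le\ell\}$, $h\le\ell\le1$, and let $[r]+\ell[\nabla_sr]\le\mathsf M$. Then
$$\int_0^T|\langle\Op(r)w,v\rangle|\,dt\le C\ell\,\|\Op(r)\|\,\|v\|_\slab+C\e\ell^{-1}\mathsf M\sup_t\|v\|_\cG .$$
\end{Le}
\begin{proof}
One has $\Op(r)=\pi_1\zeta(\kappa/\ell)\Op(r)\pi_2(\e D)$. By \eqref{schur}, this equals $\Pi_\ell^*\Op(r)\Pi_\ell+O(\e\mathsf M/\ell)$. Now apply the Cauchy--Schwarz inequality and the bound $\|w\|_\slab\le C$.
\end{proof}

\section{Passage through the cutoff}
We prove Theorem~\ref{th:time} by refining the profile $\Psi^\Lambda$. In this section, the constants $C$ do not depend on $\Lambda$ and $\beta$, while the terms $O(\cdot)$ and $o(1)$ may depend on them.

Let $\chi_t$ be $\chi'$ for $t\le t_1$ and $\chi''$ for $t>t_1$. Here $\chi'$ and $\chi''$ are cutoff functions equal to one near the rays for $t\in[0,t_1]$ and $t\in[t_1,T]$, respectively, and supported close to them. In particular, the part of $\supp\chi'$ after the cutoff lies in $\cO_0$, and $\tau\ge c$ on $\supp\chi''$. For $t>t_1$, we replace $\lambda$ with $0$ in all the formulas. With $X=2\xi\cdot\partial_s-\nabla\lambda\cdot\partial_\xi$, put
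$$\cL=H(s)-\lambda(s)-i\e X+\e\xi\cdot M(s).$$
Let $\omega_3=\nu(\theta/\Lambda)$ in $\cO$, let $\omega_3=0$ outside $\cO$, and let $\omega_2=1-\omega_1-\omega_3$. We construct an approximate solution $\Psi_j$ to $\cL\Psi_j=0$ on the support of each $\omega_j$.

\subsection{Before the cutoff}
On $\supp\chi\omega_1$, one has $\kappa\ge c\Lambda h$. We write $\varphi_n=N(s)\mathsf f(s,z,\kappa(s))$. For small $\kappa$, the factor $N$ is $\sqrt{2\kappa}$ times a smooth function equal to $1+O(\kappa)$. Hence
\begin{equation}\label{phi}
\|\partial_s^\gamma\varphi_n\|_{\hh^1}\le C_\gamma\kappa^{-|\gamma|},\qquad
\|\varphi_n-\sqrt{2\kappa}\,e^{-\kappa z}\|\le C\kappa^{1/2}.
\end{equation}
The function $q=2i\xi\cdot\nabla\varphi_n-\xi\cdot M\varphi_n\in\hh^{-1}$ is orthogonal to $\varphi_n$, because $\varphi_n$ is real and normalized. So, the equation $(H+\kappa^2)\psi=q$ has a solution in $\hh^1$.

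For $z\ge R$, one has $q=(q_1+q_2z)e^{-\kappa z}$ with $q_1=2i\xi\cdot\nabla N$ and $q_2=-2iN\xi\cdot\nabla\kappa$. Adding to $\psi$ a multiple of $\varphi_n$, we achieve that
$$\psi=(b_1z+b_2z^2)e^{-\kappa z}\quad\text{for }z\ge R,\qquad b_2=\frac{q_2}{4\kappa},\quad b_1=\frac{q_1+2b_2}{2\kappa}.$$
Thus, $|b_1|\le C\kappa^{-3/2}$ and $|b_2|\le C\kappa^{-1/2}$, and each $s$-derivative costs a factor $\kappa^{-1}$. On $[0,R]$, the function $\psi$ solves a Cauchy problem with uniformly regular coefficients and with data at $z=R$. So, its $s$-derivatives of order $\gamma$ are bounded in $H^1(0,R)$ by $C_\gamma\kappa^{-3/2-|\gamma|}$. Altogether, $\psi$ is linear in $\xi$, and $\|\partial_s^\gamma\psi\|_{\hh^1}\le C_\gamma\kappa^{-3-|\gamma|}$. We put $\Psi_1=\varphi_n+\e\psi$. Then
\begin{equation}\label{res1}
\cL\Psi_1=\e^2(-iX\psi+\xi\cdot M\psi),\qquad
\|\partial_s^\gamma\partial_\xi^{\gamma'}\cL\Psi_1\|_{\hh^{-1}}\le C_{\gamma\gamma'}\e^2\kappa^{-4-|\gamma|}.
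\end{equation}

\subsection{The transition layer}
On $\supp\omega_2$, one has $|\theta|\le2\Lambda$ and $\kappa=O(h)$. Let $\cW_0=\cW|_{z=0}$, and put
$$\Psi_2=\cW_0\,\mathsf f(s,z,\kappa(s))+\nu(z-R+1)\big(\cW-\cW_0e^{-\kappa z}\big).$$
As $\mathsf f(s,0,\kappa(s))=0$ for both signs of $\kappa(s)$, we have $\Psi_2\in\hh^1$. For $z\ge R+1$, \ $\Psi_2=\cW$. In $H^1(0,R+1)$, both $\Psi_2$ and $\cW$ are $O(h^{1/2})$. We claim that
\begin{equation}\label{res2}
[\chi_t\omega_2\cL\Psi_2]+h[\nabla_s(\chi_t\omega_2\cL\Psi_2)]=O(h^{5/2})\quad\text{in }\hh^{-1}.
\end{equation}
In all the estimates of this subsection, $\xi$-derivatives cost $O(1)$ and $s$-derivatives cost $O(1/h)$. Enough derivatives exist, since $\theta_-^3$ has a Lipschitz second derivative.

By Lemma~\ref{le:W} and \eqref{geom},
$$(-\partial_z^2-2i\e\xi\cdot\partial_s)\cW=-\eta^2\theta_-^2\cW,\qquad \lambda=-\eta^2\theta_-^2+O(h^3),\qquad\nabla\lambda=O(h).$$
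So, $\cL\Psi_2=O(h^3)$ in $L^2(R+1,\infty)$.

Now let $z\le R+2$. The boundary condition for $W$ gives $\partial_z\cW|_{z=0}=\eta\theta\,\cW_0=-\kappa\cW_0+O(h^{5/2})$. Also, $\partial_z^2\cW=O(h^{5/2})$. By Taylor's formula, $\cW-\cW_0e^{-\kappa z}=O(h^{5/2})$ in $C^2[0,R+2]$. Since $H\mathsf f=-\kappa^2\mathsf f$, we get $H\Psi_2=O(h^{5/2})$ there. The terms $\lambda\Psi_2$, $\e X\Psi_2$ and $\e\xi\cdot M\Psi_2$ are $O(h^{5/2})$ there as well. This proves \eqref{res2}.

\subsection{After the cutoff}
On $\supp\chi_t\omega_3$, one has $\theta\ge\Lambda$ and $\lambda=0$. Put
$$\Psi_3=\eta^{1/2}\nu(\eta z)W_\beta(\theta,\eta z).$$
By Lemma~\ref{le:W}, $\chi_t\omega_3\Psi_3$ is of type II. For small $\e$, it vanishes for $z\le R$. By \eqref{geom},
$$\cL\Psi_3=-\eta^{5/2}\big(2\nu'\partial_yW_\beta+\nu''W_\beta\big)\big|_{y=\eta z}.$$
For $1\le y\le2$ and large $\theta$, the phase $ky-k^2\theta$ has no stationary points on $\supp\beta$. So, all the derivatives of $W_\beta$ decay there faster than any power of $\theta$, and, for all $j$,
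\begin{equation}\label{res3}
\|\partial_s^\gamma\partial_\xi^{\gamma'}\cL\Psi_3\|\le C_{\beta j\gamma\gamma'}\,h^{2-|\gamma|}\theta^{-j}.
\end{equation}

\subsection{Matching}
Put
$$\Psi^\sharp=\sum_{j=1}^3\omega_j\Psi_j,\qquad U(t)=\Op(\chi_t\Psi^\sharp)w(t),\qquad F(t)=(P-i\e\partial_t)U(t),\quad t\ne t_1 .$$
By Lemma~\ref{le:loc}, the jump of $U$ at $t_1$ is $o(1)$, and $U(0)=f+o(1)$.

\begin{Pro}\label{pro}
For every $\delta>0$, there are $\beta$ and $\Lambda_0$ such that, for each $\Lambda\ge\Lambda_0$ and all sufficiently small $\e$,
\begin{equation}\label{U}
\|U(t)-\Op(\chi\Psi^\Lambda)w(t)\|\le\delta,\qquad\|U(t)\|_\cG\le C,\qquad\|F(t)\|_*=O(h^2),
\end{equation}
and, for every bounded measurable $v:[0,T]\to\cG$,
\begin{equation}\label{F}
\frac1\e\int_0^T|\langle F,v\rangle|\,dt\le\delta\|v\|_\slab+o(1)\sup_t\|v\|_\cG .
\end{equation}
\end{Pro}
\begin{proof}
{\bf 1.} Let
$$\Delta=\sup_{-2\Lambda\le\theta\le-\Lambda}\|\Psi_1-\Psi_2\|+\sup_{\theta\ge\Lambda}\|\Psi_3-\cW\| ,$$
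where the suprema are taken in $\supp\chi_t$. By \eqref{phi}, \eqref{geom}, the bound $\|\e\omega_1\psi\|\le C\Lambda^{-3}$ and Lemma~\ref{le:W}(2,3), we can make $\limsup_{\e\to0}\Delta$ as small as we wish. For this, we first choose $\beta$, and then take $\Lambda$ large.

One has
$$\Psi^\sharp-\Psi^\Lambda=\e\omega_1\psi+\omega_2(\Psi_2-\cW)+\omega_3(\Psi_3-\cW).$$
We estimate the first two terms by \eqref{schur}, and the third by \eqref{cv}. After multiplication by $\chi_t$, the corresponding operator has norm at most $C\Lambda^{-3}+C\Delta+o(1)$. Lemma~\ref{le:loc} allows us to replace $\chi_t$ with $\chi$. This gives the first bound in \eqref{U}.

Using a partition of unity in $\theta$, write $\chi_t\Psi^\sharp$ as the sum of a symbol of type I supported in $|\theta|\le2$ and independent of $\Lambda$ and $\beta$, and a symbol of type II bounded in $\hh^1$ by $C+o(1)$. Since $\e D\Op(r)=\Op(\xi r-i\e\partial_sr)$, estimates \eqref{schur} and \eqref{cv} give $\|U\|_\cG\le C$.

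{\bf 2.} For $r=\chi_t\omega_j\Psi_j$, formula \eqref{P} gives the identity
$$P\Op(r)=\Op\big((|\xi|^2+H+\e\xi\cdot M)r-2i\e\xi\cdot\partial_sr+\e^2(M_0-iM\cdot\partial_s-\Delta_s)r\big).$$
The terms with the factor $\e^2$ give an operator of norm $O(\e^2h^{-2})=o(\e)$ from $L^2$ to $\cG^*$. Next, $\Op(r)\e^2D^2=\Op(|\xi|^2r)$, and
$$\Op(r)\lambda=\Op(\lambda r-i\e\nabla\lambda\cdot\partial_\xi r)+O(\e^2).$$
For $j=1,2$, this follows from \eqref{kernel} and the formula $\lambda(s')=\lambda(s)+\nabla\lambda(s)\cdot(s'-s)+O(|s-s'|^2)$. For $j=3$, it holds because $\lambda$ vanishes within distance $ch$ of the $s$-support of $r$. Therefore, $F=\Op(\cL(\chi_t\Psi^\sharp))w+o(\e)$. The term with $X\chi_t$ contributes $o(\e)$ by Lemma~\ref{le:loc}. So,
\begin{gather*}
F=\Op(r_1+r_2+r_3+r_4)w+o(\e)\quad\text{in }\cG^*,\qquad r_j=\chi_t\omega_j\cL\Psi_j,\quad j\le3,\\
r_4=-i\e\chi_t\big((X\omega_1)(\Psi_1-\Psi_2)+(X\omega_3)(\Psi_3-\Psi_2)\big).
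\end{gather*}
By \eqref{res1}--\eqref{res3}, $[r_j]=O(h^2)$ for all four terms. This gives the last bound in \eqref{U}.

{\bf 3.} Outside $\cO\cap\{|\tau|\le\tau_0/2\}$, the symbols $r_j$ are $O(\e^2)$ with their $\xi$-derivatives, and so are negligible. In $\cO_0$, we split $r_1$ and $r_3$, by a dyadic partition of unity in $\kappa(s)$, into pieces supported where $|\kappa|\asymp\ell$, \ $\ell\ge c\Lambda h$. The symbols $r_2$ and $r_4$ are supported where $|\kappa|\le\ell=C\Lambda h$. We apply Lemma~\ref{le:pair} to each piece and divide by $\e$. The resulting coefficient of $\|v\|_\slab$ is as follows.
\begin{itemize}
\item For $r_1$, by \eqref{res1}, $\mathsf M=C\e^2\ell^{-4}$. The coefficient is at most $C\sum\e\ell^{-3}\le C\Lambda^{-3}$.
\item For $r_2$, by \eqref{res2}, $\mathsf M=O(h^{5/2})$. The coefficient is $O(h^{1/2})$.
\item For $r_3$, by \eqref{res3}, $\mathsf M=C_\beta h^4\ell^{-2}$. The coefficient is at most $C_\beta\sum h/\ell\le C_\beta/\Lambda$.
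\item For $r_4$, $\mathsf M=O(h^2)$. The symbol $hr_4/\e$ is of type II, and $|X\omega_{1}|+|X\omega_3|\le C/(\Lambda h)$ for small $\e$. By \eqref{cv}, $\|\Op(r_4)\|\le C\e(\Lambda h)^{-1}(\Delta+o(1))$. The coefficient is at most $C\Delta+o(1)$.
\end{itemize}
The coefficient of $\sup\|v\|_\cG$ is $C\sum\mathsf M/\ell=O(h)$. Choosing $\beta$ and then $\Lambda_0$, we obtain \eqref{F}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:time}}
Let $\mathcal E(t)=U(t)-e^{-itP/\e}f$, and let $v$ be the solution from Lemma~\ref{le:smooth}. One has $|\frac d{dt}\langle\mathcal E,v\rangle|=\e^{-1}|\langle F,v\rangle|$ for $t\ne t_1$. The initial value of $\mathcal E$ and its jump at $t_1$ are $o(1)$. Taking the supremum over $v_0$, we deduce from \eqref{F} that
$$\|1_{(-\infty,N]}(P)\mathcal E(t)\|\le C_N\delta+o(1).$$
On the other hand, $\|\mathcal E(t)\|_\cG\le C$, and so $\|1_{(N,\infty)}(P)\mathcal E(t)\|\le CN^{-1/2}$. We choose $N$ large, and then $\delta$ small. The theorem now follows from \eqref{U}. \qed

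\section{The Helmholtz equation}
In this section we prove Theorems~\ref{th:stat} and~\ref{th:plane}. We write $\|\cdot\|_{L'}$ for the norm of $L^2(|s|\le L',\ z\le L'/\e)$.

\subsection{Proof of Theorem~\ref{th:stat}}
For $0<\mu\le1$, let
$$u_\mu=\e(P-E-i\e\mu)^{-1}f=i\int_0^\infty e^{-\mu t+iEt/\e}e^{-itP/\e}f\,dt .$$
As $\|J^{-1}f\|\le C$, Theorem~\ref{th:lap} gives $\|u-u_\mu\|_{L'}\le C\mu^{1/3}$.

The part of the integral with $t>T'$ has norm at most $Ce^{-\mu T'}/\mu$. On $[0,T']$, $T'>T$, we apply Theorem~\ref{th:time}, with a cutoff function adapted to this interval. By Lemma~\ref{le:loc}, the approximation it provides is $o(1)$ in $\{|s|\le L'\}$ for $T\le t\le T'$, and, for $t\le T$, we may return to the function $\chi$. Omitting the factor $e^{-\mu t}$ on $[0,T]$ costs $C\mu$. We let successively $\e\to0$, $\Lambda\to\infty$, $T'\to\infty$ and $\mu\to0$, and obtain
\begin{equation}\label{almost}
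\lim_{\Lambda\to\infty}\limsup_{\e\to0}\|u-\Op(\chi\Psi^\Lambda)w_E\|_{L'}=0 .
\end{equation}

It remains to note that $\Psi^\Lambda-\Psi=\omega_2(\cW-\Psi)+\omega_3(\cW-b)$. The symbol $r=\chi\omega_2(\cW-\Psi)$ is of type I and is supported in $\cO_0\cap\{|\kappa|\le\ell\}$, $\ell=C\Lambda h$. By \eqref{schur}, $\Op(r)=\Op(r)\Pi_\ell+O(\e/\ell)$. Since $\|w\|_\slab\le C$, we get $\Op(r)w_E=O(h^{1/2})$ for fixed $\Lambda$. The symbol $\chi\omega_3(\cW-b)$ is of type II. By \eqref{cv}, its operator has norm at most $C\sup_{\theta\ge\Lambda}\|W-W_\infty\|+o(1)$, which is small for large $\Lambda$ by Lemma~\ref{le:W}. \qed

\subsection{Proof of Theorem~\ref{th:plane}}
{\bf 1.} Choose $\sigma$ in \eqref{scat} with $\sigma'$ supported in a small interval. Then $[P,\sigma]u^{\rm in}=\e f+O(\e^2)$, where $f=-2i\xi\sigma'u^{\rm in}$. Up to $O(\e)$ and a constant factor, $f$ has the form \eqref{f}. By Theorem~\ref{th:lap}, these errors change the solution by $O(\e)$ in the norms $\|\cdot\|_{L'}$.

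Put $\mathsf t(s)=\int_{-L}^s ds/(2\xi)$, and define $g_0$ by $g_0(\mathsf t(s))=2\xi\sigma'(s)$. As $\xi'$ is Lipschitz, the function
$$-i\xi^{-1/2}e^{i(S-Et)/\e}g_0(\mathsf t(s)-t)$$
satisfies equation \eqref{w} up to $O(\e^2)$ in $L^2$. So, it equals $w(t)+O(\e)$. Integrating in $t$, we get
$$w_E=\sigma\xi^{-1/2}e^{iS/\e}+O(\e)\quad\text{for }|s|\le L' .$$
This approximation of $w(t)$ is annihilated by $\e D-\xi(s)$ up to $O(\e)$. Let $r$ be a symbol of type I with bounded $[\partial_\xi r]$, or a symbol of type II supported after the cutoff at distance at least $ch$ from it. Taylor's formula in $\xi$ and \eqref{schur}, \eqref{cv} give
\begin{equation}\label{wkb}
\Op(r)w(t)=r(s,\xi(s))\,w(t)+O(h^2).
\end{equation}
The symbols $\chi\Psi$ and $\chi_t\Psi^\sharp$ are sums of such symbols. Now Theorem~\ref{th:stat} implies statement (1).

{\bf 2.} For large $|s|$, the projection of the last term in \eqref{scat} onto any mode is an outgoing exponential. So, its amplitude equals its $L^2$ norm over a unit interval. It tends to zero by (1), because $b\to0$ weakly in $\hh$. (The region $z>L'/\e$ is negligible by Theorem~\ref{th:lap} and the exponential decay of the modes.) This proves (2).

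{\bf 3.} Fix $\delta>0$ and $L'>L+1$. Choose $\beta$ and a large $\Lambda$ as in Proposition~\ref{pro}, and put $U_E=i\int_0^Te^{iEt/\e}U(t)\,dt$. Integration by parts gives
$$(P-E)U_E=i\int_0^Te^{iEt/\e}F\,dt+\e U(0)-\e e^{iET/\e}U(T)+o(\e).$$
For $-L\le s\le L'$, one has $(P-E)u=0$, and $U(0)$ and $U(T)$ are $o(1)$. In the part of this region where $z\le L'/\e$, the norm of $u-U_E$ is at most $C\delta+o(1)$, by \eqref{almost} and \eqref{U}. As $\|F\|_*=O(h^2)$, the same bound holds for the $\cG$ norm on any smaller region.

Let $\sigma_1(s,\e z)$ be a smooth cutoff function supported in such a region and equal to one for $s$ near $\supp\pi_1$ and $z\le1/\e$. For $\mathcal E=\sigma_1(u-U_E)$, we obtain
$$(P-E)\mathcal E=-i\sigma_1\int_0^Te^{iEt/\e}F\,dt+\e\mathcal E_1,\qquad
\|\mathcal E\|_\cG+\|\mathcal E_1\|_*\le C\delta+o(1).$$
We regard $\mathcal E$ as a function constant in time. By \eqref{sm1} and \eqref{F},
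\begin{align*}
\ell^{-1}\|\Pi_\ell\mathcal E\|^2&\le C\e^{-1}|\langle(P-E)\mathcal E,G_\ell\mathcal E\rangle|+C\|\mathcal E\|_\cG^2\\
&\le C\delta\|\sigma_1G_\ell\mathcal E\|_\slab+C\delta^2+o(1).
\end{align*}
Moving the factor $\zeta(\kappa/\ell')$ to the right costs $O(\e/\ell')$, and so $\|\sigma_1G_\ell\mathcal E\|_\slab\le C\|\mathcal E\|_\slab+o(1)$. By \eqref{sm2}, $\|\Pi_\ell\mathcal E\|_\cG\le C\|\Pi_\ell\mathcal E\|+O(h^2)$. Taking the supremum over $\ell$, we get $\|\mathcal E\|_\slab^2\le C\delta\|\mathcal E\|_\slab+C\delta^2+o(1)$. Hence
\begin{equation}\label{slabE}
\|\mathcal E\|_\slab\le C\delta+o(1).
\end{equation}

Let $\phi\in C_0^\infty(\R\times\R_+)$. The function $\phi_\e=h^{-1}\eta^{1/2}e^{i\sqrt Es/\e}\phi(\theta,\eta z)$ has norm $O(h^{-1/2})$, and $\Pi_\ell^*\phi_\e=\phi_\e+O(\e^\infty)$ for $\ell=C_\phi h$. So, by \eqref{slabE}, $|\langle u-U_E,\phi_\e\rangle|\le C_\phi\delta+o(1)$.

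We may assume that $|\theta|<\Lambda$ on $\supp\phi$. By \eqref{wkb}, on $\supp\phi_\e$, one has $U_E=\xi^{-1/2}e^{iS/\e}\,\cW(s,\xi(s))+O(h^2)$ in $L^2$. For bounded $\theta$,
$$\big(S(s)-S(s_*)-\sqrt E(s-s_*)\big)/\e=\theta_-^3/3+O(h).$$
This term cancels the phase $e^{-i\theta_-^3/3}$ in $\cW$. Thus, after the rescaling in (3), the function $U_E$ tends to $W$ in $L^2(\supp\phi)$. Since $\delta$ is arbitrary, (3) follows. \qed

\begin{thebibliography}{99}
\bibitem{AGS} Ambrosio, L., Gigli, N., Savar\'e, G.: {\em Gradient flows in metric spaces and in the space of probability measures.} Basel: Birkh\"auser, 2008

\bibitem{BGH} Bonnet-Ben Dhia, A.-S., Goursaud, B., Hazard, C.: Mathematical analysis of the junction of two acoustic open waveguides. SIAM J. Appl. Math. {\bf 71}, 2048--2071 (2011)

\bibitem{CJKN} Cornean, H.D., Jensen, A., Kn\"orr, H.K., Nenciu, G.: On the adiabatic theorem when eigenvalues dive into the continuum. arXiv:1612.02354

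\bibitem{De} Demkov, Yu.N.: Detachment of electrons in slow collisions between negative ions and atoms. Sov. Phys. JETP {\bf 19}, 762 (1964)

\bibitem{DFJ} Duyckaerts, T., Fermanian Kammerer, C., Jecko, T.: Degenerated codimension 1 crossings and resolvent estimates. arXiv:0811.2103

\bibitem{F1} Fedotov, A.A.: Adiabatic evolution generated by a one-dimensional Schr\"odinger operator with decreasing number of eigenvalues. Math. Notes {\bf 116}, no.~4 (2024); arXiv:1609.09473

\bibitem{F2} Fedotov, A.A.: On adiabatic normal modes in a wedge shaped sea. J. Math. Sci. {\bf 243}, 808--824 (2019)

\bibitem{GM} G\'erard, C., Martinez, A.: Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee. C. R. Acad. Sci. Paris {\bf 306}, 121--123 (1988)

\bibitem{Ha} Hagedorn, G.A.: Molecular propagation through electron energy level crossings. Mem. Amer. Math. Soc. {\bf 111}, no.~536 (1994)

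\bibitem{JK} Jensen, F.B., Kuperman, W.A.: Sound propagation in a wedge-shaped ocean with a penetrable bottom. J. Acoust. Soc. Am. {\bf 67}, 1564--1566 (1980)

\bibitem{KF} Kamel, A., Felsen, L.B.: Spectral theory of sound propagation in an ocean channel with weakly sloping bottom. J. Acoust. Soc. Am. {\bf 73}, 1120--1130 (1983)

\bibitem{LP} Lions, P.-L., Paul, T.: Sur les mesures de Wigner. Rev. Mat. Iberoamericana {\bf 9}, 553--618 (1993)

\bibitem{Mo} Mourre, E.: Absence of singular continuous spectrum for certain self-adjoint operators. Commun. Math. Phys. {\bf 78}, 391--408 (1981)

\bibitem{Ol} Olver, F.W.J.: {\em Asymptotics and special functions.} New York: Academic Press, 1974

\bibitem{Pi} Pierce, A.D.: Guided mode disappearance during upslope propagation in variable depth shallow water overlying a fluid bottom. J. Acoust. Soc. Am. {\bf 72}, 523--531 (1982)

\bibitem{SF1} Sergeev, V.A., Fedotov, A.A.: On the delocalization of a quantum particle under the adiabatic evolution generated by a one-dimensional Schr\"odinger operator. Mat. Zametki {\bf 112}, 752--769 (2022)

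\bibitem{SF2} Sergeev, V.A., Fedotov, A.A.: On the surface wave arising after the delocalization of a quantum particle during adiabatic evolution. Algebra i Analiz {\bf 36}, no.~1, 204--233 (2024)

\bibitem{ST} Spohn, H., Teufel, S.: Adiabatic decoupling and time-dependent Born--Oppenheimer theory. Commun. Math. Phys. {\bf 224}, 113--132 (2001)

\bibitem{Su} Sullivan, D.: Cycles for the dynamical study of foliated manifolds and complex manifolds. Invent. Math. {\bf 36}, 225--255 (1976)

\bibitem{WB} Weinberg, H., Burridge, R.: Horizontal ray theory for ocean acoustics. J. Acoust. Soc. Am. {\bf 55}, 63--79 (1974)

\bibitem{Zw} Zworski, M.: {\em Semiclassical analysis.} Providence: AMS, 2012
\end{thebibliography}
\end{document}
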